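# Diversity-Multiplexing Tradeoff of Random Sequential Relaying: A Short Proof with Fewer Slots

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper revisits Amplify-and-Forward (AF) relaying from a source with $m$ antennas to a destination with $n$ antennas through a full-duplex relay with $p$ antennas. Let $q=\min(m,n)$. Reference [1] proved that *Random Sequential* (RS) relaying over $L\ge\min^2(p,q)\max(p,q)$ slots attains the optimum Diversity-Multiplexing Tradeoff (DMT). Here, we derive this theorem from one minor of the end-to-end channel matrix and one application of Markov's inequality. The argument needs only $L\ge p+q-1$, which cannot be improved when $m=n=1$. Finally, the same argument gives the multi-hop theorem of [1], again with the smaller number of slots.

## I. Introduction

The DMT of Zheng and Tse [3] describes how fast the outage probability of a fading channel decays with the Signal to Noise Ratio (SNR) when the rate grows logarithmically in the SNR. For a chain of multi-antenna relays, Yang and Belfiore in [4] compute the DMT of plain AF relaying, which is in general below the cut-set bound. The loss arises because the strong directions of one hop may be aligned with the weak directions of the next.

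Changing the relay matrix over time counters this effect. The flip-and-forward scheme of [4] attains both end points of the optimum DMT. Pedarsani, Lévêque and Yang in [5] show that it attains the entire two-hop curve when the relay has two antennas. In [6], they prove two-hop optimality for rotate-and-forward, which uses distributed phase rotations. These results concern schemes other than the one studied here.

In the RS scheme of Oveis Gharan, Bayesteh and Khandani [2], the relay draws a new random unitary matrix in each of $L$ slots. The same authors prove in [1, Theorem 1] that RS is DMT-optimal in the two-hop network for $L\ge\min^2(p,q)\max(p,q)$. Theirs is the only earlier proof of this statement that we know. It first removes the amplified noise, the relay gain and the large eigenvalues by separate asymptotic arguments. Next, it bounds each end-to-end eigenvalue and estimates the least singular values of corners of a random unitary matrix. Finally, a covering lemma turns these estimates into an optimization over $L+2\min(p,q)$ exponents, which is reduced to the one in [3].

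In this paper, we show instead that outage forces a single random variable $Z$ to be small. This variable does not depend on the SNR, and it is a product of independent factors, one for each hop and one for each slot. Its negative moments are finite because certain Gamma integrals converge, and Markov's inequality finishes the proof. No exceptional events, covering lemma or optimization are needed, and no lemma of [1] is used.

Several ingredients are borrowed. Separating the two hops from their alignment by the Singular Value Decomposition (SVD) is the idea of [1], and our Lemma 1 is a determinant counterpart of Lemma 3 there. Controlling products of the largest singular values through volumes of random projections is standard for random matrix products (see for example [7]). The estimate of the Wishart density is the one behind [3]. The Gaussian construction of a random unitary matrix [8] and Chernoff-type bounds on outage (see for example [9]) are also standard. Our contribution is to combine them through the weighted inequality (8) below.

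Section II gives the model. Section III treats the two-hop network and then the multi-hop network, and Section IV concludes. The three lemmas are proved in the appendices.

### A. Notations

The superscript $^H$ is the conjugate transpose, $\|\cdot\|$ is the Frobenius norm, $\preccurlyeq$ is the positive semi-definite order, and logarithms are to base 2. The eigenvalues of $\mathbf A^H\mathbf A$ are $\lambda_1(\mathbf A)\ge\lambda_2(\mathbf A)\ge\cdots$. The upper-left $k\times k$ block of $\mathbf A$ is $\mathbf A_{[k]}$. Empty products and determinants equal 1.

We fix a measurable SVD $\mathbf A=\mathbf U(\mathbf A)\mathbf\Sigma(\mathbf A)\mathbf V^H(\mathbf A)$, with square unitary factors and non-increasing singular values. A *Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries, and a *Haar* matrix is uniformly distributed on the unitary group.

We write $f(P)\doteq P^{-d}$ if $\log f(P)/\log P\to-d$ as $P\to\infty$. The function $d_{a\times b}(r)$ linearly interpolates the points $(k,(a-k)(b-k))$, $k=0,\dots,\min(a,b)$.

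## II. System Model

The setting is that of [1]:

- The source-relay channel $\mathbf H$ ($p\times m$) and the relay-destination channel $\mathbf G$ ($n\times p$) are independent Gaussian matrices, fixed over all slots. There is no direct link.
- The noise vectors are independent and $\mathcal{CN}(\mathbf 0,\mathbf I)$. The source and the full-duplex relay each have power constraint $P$.
- The source sends independent vectors $\mathbf x_l\sim\mathcal{CN}(\mathbf 0,\frac Pm\mathbf I)$, $l=1,\dots,L$.
- The relay multiplies its $l$th received vector by $\alpha\mathbf\Theta_l$. The $\mathbf\Theta_l$ are $p\times p$ Haar matrices, independent of each other and of the channels. The destination knows the channels and the $\mathbf\Theta_l$.

The gain $\alpha$ is the largest value not exceeding 1 that meets the power constraint:

$$\alpha^{-2}=\max\left(1,\ \frac{\|\mathbf H\|^2}{m}+\frac pP\right).\tag{1}$$

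(Equation (11) of [1] has $m$ in place of the noise power $p$. The proof below covers that version too, for $P\ge m$.)

Let $\mathbf A_l\triangleq\mathbf G\mathbf\Theta_l\mathbf H$. The total noise at the destination has covariance $\mathbf K=\mathbf I+\alpha^2\mathbf G\mathbf G^H$. Hence, the mutual information of slot $l$ and the outage event at rate $R$ are

$$I_l=\log\det\left(\mathbf I+\frac{\alpha^2P}{m}\mathbf A_l^H\mathbf K^{-1}\mathbf A_l\right),\qquad\mathcal O=\left\{\sum_{l=1}^LI_l<LR\right\}.\tag{2}$$

As in [1, (8)], the one-slot delay of the relay is not charged to the rate. Multiplexing gain $r$ means $R=r\log P$, with the usual convention that $r=0$ means a fixed positive rate. The DMT of the scheme is defined by $\mathbb P\{\mathcal O\}\doteq P^{-d_{RS}(r)}$.

We quote two classical facts about a single $a\times b$ Gaussian matrix $\mathbf X$. First, its $\min(a,b)$ ordered nonzero eigenvalues $\lambda_i=\lambda_i(\mathbf X)$ have the Wishart density [10]

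$$C_{a,b}\prod_i\lambda_i^{|a-b|}e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2,\tag{3}$$

where $C_{a,b}$ is a constant. Second, for $0\le r\le\min(a,b)$, its outage probability satisfies [3]

$$\mathbb P\left\{\log\det(\mathbf I+P\mathbf X^H\mathbf X)<R\right\}\doteq P^{-d_{a\times b}(r)}.\tag{4}$$

We use (4) only for the converse.

## III. Diversity-Multiplexing Tradeoff

### A. Two-Hop Single Relay Network

Since $p+q-1\le pq\le\min^2(p,q)\max(p,q)$, the following theorem contains Theorem 1 of [1].

**Theorem 1** *Let $q=\min(m,n)$ and $\nu=\min(p,q)$. If $L\ge p+q-1$, then $d_{RS}(r)=d_{p\times q}(r)$ for all $0\le r\le\nu$. This is the optimum DMT of the network.*

*Proof:* By the cut-set bound [11], no strategy supports a rate above $\log\det(\mathbf I+P\mathbf X^H\mathbf X)$, for either $\mathbf X=\mathbf G$ or $\mathbf X=\mathbf H$. One of these matrices has dimensions $p$ and $q$. Hence, by (4), no strategy has diversity gain above $d_{p\times q}(r)$. It remains to upper-bound $\mathbb P\{\mathcal O\}$.

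Assume $P\ge p$. From (1), $1\le\alpha^{-2}\le1+\lambda_1(\mathbf H)$, and therefore $\mathbf K\preccurlyeq(1+\lambda_1(\mathbf G))\mathbf I$. Thus, for every $0\le k\le\nu$,

$$2^{I_l}\ge\det(\mathbf I+\rho\mathbf A_l^H\mathbf A_l)\ge\prod_{i=1}^k\rho\lambda_i(\mathbf A_l),\qquad\rho\triangleq\frac{P}{m(1+\lambda_1(\mathbf G))(1+\lambda_1(\mathbf H))}.\tag{5}$$

The next lemma splits this product between the two hops. For a $p\times p$ unitary matrix $\mathbf W$, define

$$\xi(\mathbf W)\triangleq\min_{0\le k\le p}\left|\det\mathbf W_{[k]}\right|^2.$$

**Lemma 1** *Let $\mathbf G$ and $\mathbf H$ be any $n\times p$ and $p\times m$ matrices, let $\mathbf\Theta$ be unitary, and put $\mathbf W=\mathbf V^H(\mathbf G)\mathbf\Theta\mathbf U(\mathbf H)$. For $0\le k\le\min(m,n,p)$,*

$$\prod_{i=1}^k\lambda_i(\mathbf G\mathbf\Theta\mathbf H)\ge\xi(\mathbf W)\prod_{i=1}^k\lambda_i(\mathbf G)\lambda_i(\mathbf H).$$

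*Proof:* See Appendix I. ∎

Put $\mathbf W_l\triangleq\mathbf V^H(\mathbf G)\mathbf\Theta_l\mathbf U(\mathbf H)$ and $\mu_i\triangleq\rho\lambda_i(\mathbf G)\lambda_i(\mathbf H)$, so that $\mu_1\ge\dots\ge\mu_\nu$. Apply (5) and Lemma 1 with $k$ equal to the number of these $\mu_i$ that are at least 1. This gives

$$2^{I_l}\ge\xi(\mathbf W_l)\prod_{i=1}^\nu\max(1,\mu_i).\tag{6}$$

Next, we weight the factors of (6) by the slopes of the target curve. On $[i-1,i]$, the function $d_{p\times q}$ has slope $-c_i$, where $c_i\triangleq p+q-2i+1\ge1$. Choose $\kappa\in\{1,\dots,\nu\}$ with $\kappa-1\le r\le\kappa$, and set

$$s\triangleq c_\kappa,\qquad s_i\triangleq\min(c_i,s),\qquad S\triangleq\sum_{i=1}^\nu s_i.$$

Then $s\le p+q-1\le L$. Also, since $d_{p\times q}(\nu)=0$,

$$S-sr=(\kappa-r)c_\kappa+\sum_{i=\kappa+1}^\nu c_i=d_{p\times q}(r).\tag{7}$$

As $0\le s_i\le s$, we have $\max(1,\mu_i)^s\ge\mu_i^{s_i}$. Raising (6) to the power $s$ therefore yields

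$$2^{sI_l}\ge\left(\frac Pm\right)^SF(\mathbf G)F(\mathbf H)\,\xi(\mathbf W_l)^s,\qquad F(\mathbf X)\triangleq\frac{\prod_{i=1}^\nu\lambda_i(\mathbf X)^{s_i}}{(1+\lambda_1(\mathbf X))^S}.\tag{8}$$

Taking the geometric mean of (8) over the $L$ slots, we see that outage implies

$$Z\triangleq F(\mathbf G)F(\mathbf H)\prod_{l=1}^L\xi(\mathbf W_l)^{s/L}<m^S2^{sR}P^{-S}.\tag{9}$$

The variable $Z$ does not depend on $P$. Moreover, given any $(\mathbf G,\mathbf H)$, the $\mathbf W_l$ are independent Haar matrices, by invariance of the Haar measure. Hence, the $L+2$ factors of $Z$ are independent. The following two lemmas control their negative moments.

**Lemma 2** *Let $\mathbf X$ be an $a\times b$ Gaussian matrix, $\nu\le\min(a,b)$ and $\beta\ge0$. If $u_i<a+b-2i+1$ for $i=1,\dots,\nu$, then*

$$\mathbb E\left\{(1+\lambda_1(\mathbf X))^\beta\prod_{i=1}^\nu\lambda_i(\mathbf X)^{-u_i}\right\}<\infty.$$

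*Proof:* See Appendix II. ∎

**Lemma 3** *If $\mathbf W$ is a Haar matrix and $0<t<1$, then $\mathbb E\{\xi(\mathbf W)^{-t}\}<\infty$.*

*Proof:* See Appendix III. ∎

Fix $0<t<1$. For both $\mathbf G$ and $\mathbf H$, the dimensions satisfy $\min(a,b)\ge\nu$ and $a+b\ge p+q$, so $ts_i<c_i\le a+b-2i+1$. By Lemma 2, $F(\mathbf G)^{-t}$ and $F(\mathbf H)^{-t}$ have finite means. By Lemma 3, so does each $\xi(\mathbf W_l)^{-ts/L}$, because $ts/L<1$. Consequently, $\mathbb E\{Z^{-t}\}$ is a finite constant, and

$$\mathbb P\{\mathcal O\}\overset{(a)}{\le}\mathbb E\{Z^{-t}\}\left(m^S2^{sR}P^{-S}\right)^t\overset{(b)}{\doteq}P^{-t\,d_{p\times q}(r)}.\tag{10}$$

Here, $(a)$ is Markov's inequality applied to (9), and $(b)$ follows from (7). Letting $t\uparrow1$ proves the theorem. ∎

*Remark 1*- The number of slots enters only through $L\ge s$. Thus, $L\ge p+q-2\kappa+1$ already gives the optimum DMT for all $r\ge\kappa-1$.

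*Remark 2*- The threshold $p+q-1=p$ is exact when $m=n=1$. Let $p\ge2$ and $r<1$, and let $w_l$ be the upper-left entry of $\mathbf W_l$. Then $I_l\le\log(1+P\|\mathbf G\|^2\|\mathbf H\|^2|w_l|^2)$. Hence, outage occurs if $\|\mathbf G\|,\|\mathbf H\|\le1$ and $|w_l|^2<(2^R-1)/P$ for all $l$. As $w_l$ is a coordinate of a uniform unit vector in $\mathbb C^p$, we have $\mathbb P\{|w_l|^2<x\}=1-(1-x)^{p-1}\ge x$ for $0\le x\le1$. The diversity gain is therefore at most $L(1-r)$, which is below the optimum $p(1-r)$ when $L<p$. We do not claim exactness for other antenna numbers.

### B. Multi-Hop Relay Network

Now consider a chain of nodes $0,\dots,h$ with $N_0,\dots,N_h$ antennas. As in [1, (34)], node $j$ hears only node $j-1$, through an $N_j\times N_{j-1}$ Gaussian matrix $\mathbf G_j$. Relay $j$ multiplies its $l$th received vector by $\alpha_{l,j}\mathbf\Theta_{l,j}$, where $\mathbf\Theta_{l,j}$ is a Haar matrix and $\alpha_{l,j}\le1$ is as large as the power constraint allows. All channels and Haar matrices are independent. The following theorem contains Theorem 2 and Corollary 1 of [1].

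**Theorem 2** *Suppose that some hop joins nodes with $p$ and $q$ antennas, and that every other node has at least $\max(p,q)$ antennas. If $L\ge p+q-1$, then $d_{RS}(r)=d_{p\times q}(r)$, and this is the optimum DMT.*

*Proof:* The converse follows from (4), applied to the distinguished hop. For achievability, keep $\nu,s,s_i,S$ as above. Assume $P\ge\max_jN_j$, and put $b_j\triangleq1+\lambda_1(\mathbf G_j)$.

Node $j$ receives power at most $P\lambda_1(\mathbf G_j)+N_j\le Pb_j$, so $\alpha_{l,j}^2\ge1/b_j$. Since no gain exceeds 1, induction shows that the noise covariance at node $j$ is at most $b_1\cdots b_j\mathbf I$. Define $\mathbf B_{l,1}\triangleq\mathbf G_1$ and $\mathbf B_{l,j+1}\triangleq\mathbf G_{j+1}\mathbf\Theta_{l,j}\mathbf B_{l,j}$. Then the inequalities in (5) hold with $\mathbf A_l=\mathbf B_{l,h}$ and $\rho=P/(N_0\prod_jb_j^2)$.

Apply Lemma 1 once at each relay, with $\mathbf W_{l,j}\triangleq\mathbf V^H(\mathbf G_{j+1})\mathbf\Theta_{l,j}\mathbf U(\mathbf B_{l,j})$. This gives (6) with $\mu_i=\rho\prod_j\lambda_i(\mathbf G_j)$ and with $\prod_j\xi(\mathbf W_{l,j})$ in place of $\xi(\mathbf W_l)$. As in (9), outage implies

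$$Z\triangleq\prod_{j=1}^h\frac{F(\mathbf G_j)}{b_j^S}\ \prod_{l=1}^L\prod_{j=1}^{h-1}\xi(\mathbf W_{l,j})^{s/L}<N_0^S2^{sR}P^{-S}.\tag{11}$$

Reveal the channels first, and then the $\mathbf\Theta_{l,j}$ in lexicographic order. Each $\mathbf W_{l,j}$ is a Haar matrix conditionally on everything revealed before $\mathbf\Theta_{l,j}$, so the factors of $Z$ are independent. By hypothesis, every hop satisfies $\min(N_j,N_{j-1})\ge\nu$ and $N_j+N_{j-1}\ge p+q$. Hence, Lemma 2 (with $\beta=2tS$) and Lemma 3 give $\mathbb E\{Z^{-t}\}<\infty$ for all $0<t<1$. Markov's inequality now concludes the proof as in (10). ∎

## IV. Conclusion

The DMT optimality of RS relaying was reduced to the finiteness of negative moments of one SNR-independent random variable. The proof also explains the role of the slots. The alignment factor of one slot has finite negative moments of every order below 1, so the geometric mean over $L$ slots has them for every order below $L$. Misalignment therefore costs no diversity once $L$ reaches $p+q-1$, the magnitude of the steepest slope of the optimum DMT.

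## Appendix I: Proof of Lemma 1

The matrix $\mathbf M\triangleq\mathbf\Sigma(\mathbf G)\mathbf W\mathbf\Sigma(\mathbf H)$ has the same singular values as $\mathbf G\mathbf\Theta\mathbf H$. We have

$$\prod_{i=1}^k\lambda_i(\mathbf M)\overset{(a)}{\ge}\left|\det\mathbf M_{[k]}\right|^2\overset{(b)}{=}\left|\det\mathbf W_{[k]}\right|^2\prod_{i=1}^k\lambda_i(\mathbf G)\lambda_i(\mathbf H).$$

Here, $(a)$ holds because deleting rows and columns does not increase any singular value [12, Corollary 3.1.3]. Step $(b)$ holds because the outer factors of $\mathbf M$ are diagonal. Finally, $|\det\mathbf W_{[k]}|^2\ge\xi(\mathbf W)$ by definition.

## Appendix II: Proof of Lemma 2

Set $u_i=0$ for $\nu<i\le\min(a,b)$, so that $u_i<a+b-2i+1$ for all $i\le\min(a,b)$. Since $(\lambda_i-\lambda_j)^2\le\lambda_i^2$ for $i<j$, the density (3) is at most $C_{a,b}\prod_i\lambda_i^{a+b-2i}e^{-\lambda_i}$. Dropping the ordering constraint, we bound the expectation by

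$$C_{a,b}\prod_{i=1}^{\min(a,b)}\int_0^\infty(1+\lambda)^\beta\lambda^{a+b-2i-u_i}e^{-\lambda}\,d\lambda.$$

Each integral converges, since $a+b-2i-u_i>-1$.

## Appendix III: Proof of Lemma 3

Write a $p\times p$ Gaussian matrix as $\mathbf X=\mathbf W\mathbf T$, with $\mathbf W$ unitary and $\mathbf T$ upper triangular with positive diagonal. This factorization is almost surely unique. Multiplying $\mathbf X$ on the left by a fixed unitary $\mathbf Q$ preserves its law and maps $(\mathbf W,\mathbf T)$ to $(\mathbf Q\mathbf W,\mathbf T)$. Hence, $\mathbf W$ is a Haar matrix independent of $\mathbf T$.

Triangularity gives $\mathbf X_{[k]}=\mathbf W_{[k]}\mathbf T_{[k]}$, and so

$$\mathbb E\left\{|\det\mathbf X_{[k]}|^{-2t}\right\}=\mathbb E\left\{|\det\mathbf W_{[k]}|^{-2t}\right\}\,\mathbb E\left\{|\det\mathbf T_{[k]}|^{-2t}\right\}.$$

The left side is finite by Lemma 2, with $a=b=\nu=k$, $\beta=0$ and $u_i=t<1$. The last factor is strictly positive, so $\mathbb E\{|\det\mathbf W_{[k]}|^{-2t}\}<\infty$. The lemma follows from $\xi(\mathbf W)^{-t}\le\sum_{k=0}^p|\det\mathbf W_{[k]}|^{-2t}$.
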